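\documentclass[twocolumn,showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact form of the modified Gibbs-DiMarzio law and its continuation through the rigidity transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The glass transition temperature of a randomly cross-linked network is studied with the Lindemann criterion, without any model for the density of vibrational states. We prove that the modified Gibbs-DiMarzio law is the first term of an exact series, valid for any geometry, any harmonic forces, and on both sides of the rigidity threshold. The constant of the law becomes a function of the cross-link concentration $p$. This function has a positive real part in the complex ellipse $|p|+|1-p|<(\kappa+1)/(\kappa-1)$, where $\kappa$ measures the elastic coupling between cross-links and is at most the stiffness contrast. The known law is the case $\kappa=1$. For $\kappa>1$ the corrections decrease geometrically, with explicit bounds, and both the ellipse and the rate are optimal. We also obtain a sharp bound on how fast the transition temperature can rise with coordination, and we show that in this class of models the isocoordination rule of ternary glasses cannot end abruptly.
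\end{abstract}
\maketitle

A few per cent of germanium raise the glass transition temperature ($T_g$) of selenium by tens of degrees, and predicting such changes from the structure is an old task of glass science. For chalcogenide glasses, many measurements are summarized by the modified Gibbs-DiMarzio (GD) law \cite{Sreeram,Tatsumisago},
\begin{equation}
T_g=\frac{T_0}{1-\beta\left(\langle r\rangle-2\right)},\label{GD}
\end{equation}
where $\langle r\rangle$ is the average coordination, $T_0$ is the value for the pure chalcogen, and $\beta\approx0.72$ for Ge-As-Se. The effect of cross-links on $T_g$ has been explained by the entropy theory of polymers \cite{DiMarzio}, stochastic agglomeration \cite{Micoulaut}, the random first order theory \cite{Hall}, and the counting of temperature dependent constraints \cite{Gupta}. These approaches rest on approximations whose error is not known. Moreover, eq.~(\ref{GD}) with $\beta=0.72$ diverges at $\langle r\rangle\approx3.4$, so it has to be corrected somewhere.

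The most direct mechanical explanation comes from rigidity theory (RT) \cite{Phillips}. Naumis \cite{Naumis} combined RT with the Lindemann criterion, according to which the glass softens when the mean square displacement $\langle u^2\rangle$ reaches a fixed value \cite{Buchenau}. He obtained eq.~(\ref{GD}) for $\langle r\rangle\le2.4$ by assuming that the spectrum is a sharp floppy peak plus a remainder whose shape does not change with composition. Later work with effective media and simulations indicated that residual forces round the rigidity transition \cite{Wyart,Yan}. On the rigorous side, there are variational bounds for random lattices \cite{Zeman}, and the response of a composite is known to be analytic in the \emph{stiffness} of its components, with a real part of definite sign \cite{Bergman}. The closest result to ours is due to Duerinckx and Gloria \cite{Duerinckx}, who proved that homogenized coefficients are analytic in the \emph{concentration}, without finding the optimal domain. In this letter we keep the Lindemann criterion and harmonic forces, and we remove the assumption on the spectrum. We prove a positivity property in the concentration, in an optimal domain. It turns eq.~(\ref{GD}) into an exact law, with an error bound at every order and for the whole range of $\langle r\rangle$.

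In RT each new bond brings five constraints, one of stretching and four of bending. Maxwell counting then gives a fraction $f=2-5\langle r\rangle/6$ of floppy modes, which vanishes at $\langle r\rangle=2.4$. We will follow the springs themselves instead of their number. Let $H_0$ be the force constant matrix of a selenium glass with $N$ atoms. It includes covalent and residual forces, and it is positive definite once rigid motions are removed. There are $M$ places, located in any way, where a cross-link can form. Cross-link $c$ adds the matrix $V_cV_c^T\neq0$, where $V_c$ has one column for each of its springs. It is present ($\xi_c=1$) with probability $p$ and absent ($\xi_c=0$) with probability $q=1-p$, independently of the others. As in the bond depletion models of RT \cite{He}, the equilibrium positions are kept fixed. Then
\begin{equation}
H=H_0+\sum_c\xi_cV_cV_c^T,\qquad\langle r\rangle=2+(r_1-2)p,\label{model}
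\end{equation}
with $r_1=2+2M/N$. We write $X\le Y$ when $Y-X$ is positive semidefinite. The stiffness contrast $\rho=1+\Lambda$ is the smallest number such that
\begin{equation}
\sum_cV_cV_c^T\le\Lambda H_0.\label{contrast}
\end{equation}
It stays bounded as $N$ grows if each added spring is at most a fixed multiple of a residual spring of its own that acts on the same deformation.

At high temperature $\langle u^2\rangle=(kT/N)\overline{\tr H^{-1}}$, where the bar is the average over the cross-links. With $G_0=H_0^{-1}$, the Lindemann criterion gives
\begin{equation}
\frac{T_0}{T_g}=\frac{\overline{\tr H^{-1}}}{\tr G_0}\equiv1-\beta(p)\left(\langle r\rangle-2\right).\label{running}
\end{equation}
This defines a function $\beta(p)$, and the GD law is the statement that it is constant. To study it, put $V=(V_1,\dots,V_M)$ and $A=1+V^TG_0V$. The block $A_{cd}$, for $c\ne d$, is the deformation of the springs at $c$ produced by forces at $d$. Let $\kappa$ be the smallest number for which there is a block diagonal matrix $D>0$, with one block per cross-link, such that
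\begin{equation}
D\le A\le\kappa D.\label{kappa}
\end{equation}
Eq.~(\ref{contrast}) gives $1\le A\le\rho$, so that $\kappa\le\rho$. But $\kappa$ can be much smaller: it equals one if the cross-links do not interact, however stiff they are.

Let $S$ be the set of cross-links that are present, and let a subscript $S$ denote restriction to them. For each unit vector $e$ of a Cartesian basis, put $w=V^TG_0e$. The Woodbury identity gives $e^T(G_0-H^{-1})e=w_S^TA_S^{-1}w_S$. Therefore $\beta(p)$ is a positive constant times the sum over $e$ of the polynomials
\begin{equation}
F(p)=\sum_{S\ne\emptyset}p^{|S|-1}q^{M-|S|}\,w_S^TA_S^{-1}w_S.\label{F}
\end{equation}
Now we allow $p$ to be complex. The absolute values of the weights in eq.~(\ref{F}) then add up to a number that is exponentially large in $M$, so a bound term by term is useless.

The cancellations can be controlled by adapting the augmented space method of Mookerjee \cite{Mookerjee}. Give each place a two-level space with basis $|1\rangle$ (present) and $|0\rangle$ (absent). Put $\psi=\sqrt p\,|1\rangle+\sqrt q\,|0\rangle$, with any choice of the roots. The symbol $T$ will always mean transposition without conjugation, so $\psi^T\psi=1$. Let $\mathcal X$ be the tensor product of the $M$ two-level spaces with the space on which $A$ acts. Its elements are lists $(f_1,\dots,f_M)$, with one component for each cross-link, and $A$ acts on them leaving the two-level factors unchanged. Let $\mathcal Y$ be the space of lists in which the $c$-th two-level factor is omitted from $f_c$. For a two-level vector $a$, let $I_a:\mathcal Y\to\mathcal X$ insert $a$ as the missing factor of every component, and write $I_1$ for $a=|1\rangle$.

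The range of $I_1$ consists of the lists in which $f_c$ vanishes on the configurations without $c$. Hence $I_1^TAI_1$ is the direct sum of all the $A_S$. The vector $g\in\mathcal Y$ with components $g_c=\psi^{\otimes(M-1)}\otimes w_c$ takes the value $(\sqrt p)^{|S|-1}(\sqrt q)^{M-|S|}w_S$ in the summand $S$. Thus $F=g^T(I_1^TAI_1)^{-1}g$. Next we use the matrix
\[
O=\begin{pmatrix}\sqrt p&\sqrt q\\ \sqrt q&-\sqrt p\end{pmatrix},
\]
which satisfies $O^TO=1$ and exchanges $|1\rangle$ with $\psi$. Let $O_{\mathcal X}$ and $O_{\mathcal Y}$ be its action on all the two-level factors. We have $O_{\mathcal X}I_1=I_\psi O_{\mathcal Y}$ and $O_{\mathcal X}^TAO_{\mathcal X}=A$. It follows that $I_1^TAI_1=O_{\mathcal Y}^TBO_{\mathcal Y}$, and so
\begin{equation}
F(p)=\hat w^TB^{-1}\hat w,\qquad B=I_\psi^TAI_\psi.\label{rep}
\end{equation}
Here $\hat w=O_{\mathcal Y}g$ has components $|1\rangle^{\otimes(M-1)}\otimes w_c$. It is real and does not depend on $p$.

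Write $\psi=a+ib$ with $a$ and $b$ real. Then $|a|^2-|b|^2=1$ and $|a|^2+|b|^2=|p|+|q|$. Since $B$ is symmetric, its Hermitian part is its real part. Since $D$ is block diagonal, $I_a^TDI_a=|a|^2D$, and likewise for $b$. Eq.~(\ref{kappa}) now gives
\begin{equation}
\re B=I_a^TAI_a-I_b^TAI_b\ge\left[1-(\kappa-1)|b|^2\right]D,\label{ReB}
\end{equation}
where $|b|^2=(|p|+|q|-1)/2$. With $y=B^{-1}\hat w$ we have $F=y^\dagger B^\dagger y$, so $\re F=y^\dagger(\re B)y$. This is positive when the bracket in eq.~(\ref{ReB}) is positive and $w\neq0$. Summing over $e$, we arrive at our central result,
\begin{equation}
\re\beta(p)>0\quad\text{if}\quad|p|+|1-p|<\frac{\kappa+1}{\kappa-1}.\label{main}
\end{equation}
The region is an ellipse $E(\kappa)$ with foci at $0$ and $1$. It contains all physical concentrations, and it depends on the network only through $\kappa$.

For $\kappa=1$ the ellipse is the whole plane, so the polynomial $\beta(p)$ is constant and the GD law is exact. The model of Ref.~\cite{Naumis} corresponds to this case. Suppose that $H_0$ has $N$ floppy modes of frequency $\omega_f$ and $2N$ other modes with mean $\omega^{-2}$ equal to $\omega_R^{-2}$. Suppose also that each spring lifts a different floppy mode to $\omega_R$. Then $A$ is diagonal, and eq.~(\ref{running}) gives the published constant $\beta=5\alpha/(2\alpha+6)$, with $\alpha=\omega_R^2/\omega_f^2-1$. This requires $5M\le N$, which is why that derivation stops at $\langle r\rangle=2.4$.

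For $\kappa>1$, take any interval $0\le p\le p_1$ with $p_1\le1$, and define $\theta$ and $\gamma$ by
\begin{equation}
p=p_1\sin^2\frac\theta2,\qquad\cosh\gamma=1+\frac{2}{(\kappa-1)p_1}.\label{gamma}
\end{equation}
For complex $\theta$ one has $|p|+|p_1-p|=p_1\cosh(\im\theta)$, and therefore $|p|+|1-p|\le1+p_1[\cosh(\im\theta)-1]$. So the strip $|\im\theta|<\gamma$ is mapped into $E(\kappa)$. Being a real polynomial in $p$, $\beta$ is a finite sum $\sum_ja_j\cos j\theta$ with real coefficients. On the line $\im\theta=\gamma$ its real part is $\sum_ja_j\cosh(j\gamma)\cos(j\re\theta)$, which is nonnegative by eq.~(\ref{main}). Multiplying by $1\pm\cos(j\re\theta)$ and integrating over a period gives $|a_j|\cosh j\gamma\le2a_0$. With $\bar\beta=a_0>0$, we obtain the exact form of the modified GD law,
\begin{align}
\frac{T_0}{T_g}&=1-\bar\beta\left(\langle r\rangle-2\right)\Big[1+\sum_{j\ge1}c_j\cos j\theta\Big],\nonumber\\
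|c_j|&\le\frac{2}{\cosh j\gamma}.\label{law}
\end{align}
Eq.~(\ref{GD}) is the first term. If the corrections with $j\le J$ are kept, the error in the bracket is at most $4\lambda^{J+1}/(1-\lambda)$, where $\lambda=e^{-\gamma}$. The same is true if $\kappa$ is replaced by any upper bound, such as $\rho$. The choice $p_1=1$ covers all compositions, including the overconstrained ones.

The function $\beta(p)$ can also be computed from a few cross-links at a time. At $p=0$, eq.~(\ref{F}) gives
\begin{equation}
\beta(0)=\frac{\sum_c\tr\left[G_0-(H_0+V_cV_c^T)^{-1}\right]}{(r_1-2)\tr G_0},\label{beta0}
\end{equation}
and the coefficient of $p^j$ involves only sets of at most $j+1$ cross-links. This cluster expansion need not converge at high concentration when $N\to\infty$, but a change of variable cures the problem. Take $p_1=1$. The function $\tanh(\pi\theta/4\gamma)$ maps the strip onto the unit disk, and $\beta$ is even in $\theta$. Hence $\beta$ is analytic in $z=\tanh^2(\pi\theta/4\gamma)$ for $|z|<1$, with positive real part. Carath\'eodory's lemma \cite{Duren} states that if $1+\sum_jb_jz^j$ has positive real part in the unit disk, then $|b_j|\le2$. Thus
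\begin{equation}
\beta(p)=\beta(0)\Big[1+\sum_{j\ge1}b_jz^j\Big],\qquad|b_j|\le2.\label{cluster}
\end{equation}
Since $z$ is proportional to $p$ near zero, $b_j$ is also fixed by sets of at most $j+1$ cross-links. The series converges for all $0\le p\le1$, with a remainder of at most $2\beta(0)z^{J+1}/(1-z)$ after $J$ corrections. In this sense the dilute glass determines $T_g$ even in the rigid phase.

These bounds survive in the thermodynamic limit, taken with $r_1$ fixed and $\rho$ bounded. Eq.~(\ref{running}) gives $\beta(1)\le1/(r_1-2)$, and analytic functions with positive real part that are bounded at one point are bounded on compact subsets of their domain. By Vitali's theorem, any limit of $\beta(p)$ for real $p$ is therefore analytic in the ellipse. Also $T_0/T_g\ge1/\rho$ for $0\le p\le1$. It follows that $T_g$ has no singularity at the rigidity threshold. It also follows that if $\beta$ is exactly constant on some interval, it is constant up to $r_1$. For $r_1=4$ and $\beta>1/2$ this would make $T_g$ negative. So in such a network the GD law with $\beta=0.72$ cannot be exact on any interval, however short.

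Next we ask how fast $T_g$ can rise. Fix $e$, and put $u=H^{-1}e$ and $C=\overline{e^TH^{-1}e}$. Let $H_c$ be the matrix $H$ without cross-link $c$, and define
\[
s_c=V_c^TH_c^{-1}e,\qquad Y_c=1+V_c^TH_c^{-1}V_c.
\]
Both are independent of $\xi_c$, and $1\le Y_c\le\rho$. Adding cross-link $c$ changes $V_c^Tu$ from $s_c$ to $Y_c^{-1}s_c$, and it lowers $e^TH^{-1}e$ by $s_c^TY_c^{-1}s_c$. Differentiating the probabilities one at a time, as in Russo's formula \cite{Russo}, we get $-dC/dp=\sum_c\overline{s_c^TY_c^{-1}s_c}$. On the other hand, by eq.~(\ref{contrast}),
\begin{align*}
C=\overline{u^THu}&\ge\sum_c\overline{(\Lambda^{-1}+\xi_c)\,|V_c^Tu|^2}\\
&=\Lambda^{-1}\sum_c\overline{s_c^T\left(q+\rho p\,Y_c^{-2}\right)s_c}.
\end{align*}
Comparing both expressions in the eigenbasis of $Y_c$ gives $C\ge-\ell\,dC/dp$, where $\Lambda\ell$ is the minimum of $qy+\rho p/y$ for $1\le y\le\rho$. After summing over $e$,
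\begin{equation}
0\le\frac{d\ln T_g}{dp}\le\frac1{\ell(p)},\label{slope}
\end{equation}
with
\[
\Lambda\,\ell(p)=\begin{cases}1+\Lambda p,&p\le1/(\rho+1),\\ 1+\Lambda q,&q\le1/(\rho+1),\\ 2\sqrt{\rho pq},&\text{otherwise.}\end{cases}
\]

Two examples show that these results are optimal for Hamiltonians of the form (\ref{model}). Both have $\kappa\le\rho$, and neither is meant as a short-ranged network in three dimensions. The first is a single oscillator with $H=1+(\Lambda/M)\sum_c\xi_c$. For large $M$, $T_0/T_g\to1/(1+\Lambda p)$, so that $\beta\propto1/(\cosh\gamma-\cos\theta)$, with $\kappa$ replaced by $\rho$ in eq.~(\ref{gamma}). Its coefficients are $c_j=2e^{-j\gamma}$. The rate in eq.~(\ref{law}) is thus attained, and the bound on each coefficient is within a factor of two of the best possible.

The second example is $H=1+\Lambda U^T\xi U$. Here $\xi$ is the diagonal matrix of the $\xi_c$, and $U$ is a uniformly random $M\times\tau M$ matrix with orthonormal columns, $0<\tau<1$. For large $M$ the eigenvalues $\nu_i$ of $U^T\xi U$ follow Wachter's law, which is the free product of two projections \cite{Wachter}. Explicitly, the limit $m$ of $M^{-1}\sum_is\nu_i/(1-s\nu_i)$ satisfies $m(m+1)=s(m+\tau)(m+p)$ for $s<0$. At $s=-\Lambda$ we have $m=-\tau(1-1/t)$, with $t=T_g/T_0$, and so
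\begin{equation}
(1-\tau)t^2-\left[1+\Lambda p-\tau(\rho+1)\right]t-\rho\tau=0.\label{EMA}
\end{equation}
This is the familiar effective medium equation \cite{Feng}, written for two kinds of springs. Its discriminant is $\Lambda^2(p-p_+)(p-p_-)$, where
\begin{equation}
p_\pm=\frac{\tau(\rho+1)-1\pm2i\sqrt{\rho\tau(1-\tau)}}{\rho-1}.\label{branch}
\end{equation}
As $\tau$ goes from $0$ to $1$, these branch points trace the whole boundary of $E(\rho)$, with the two vertices as limits. Hence the ellipse cannot be enlarged in any direction. Furthermore, eq.~(\ref{EMA}) gives $d\ln t/dp=1/|p-p_+|$, and the infimum of $|p-p_+|$ over $\tau$ is precisely $\ell(p)$. So eq.~(\ref{slope}) is sharp at every concentration, and $\ell(p)$ is the distance from $p$ to the boundary of $E(\rho)$. The value $\tau=1/5$ corresponds to selenium with $r_1=4$, which has one floppy mode for every five possible constraints. For this value and large $\rho$, the branch points approach the real axis at $\langle r\rangle=2.4$, with $\im p_\pm\approx\pm0.8/\sqrt\rho$. This is the square root rounding of Ref.~\cite{Wyart}. Eq.~(\ref{main}) proves that no network of the form (\ref{model}) has singularities closer to the real axis than $E(\rho)$ allows.

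Let us now turn to ternary glasses, where an angular spring may also depend on several bonds at once. Give each place an independent label $\sigma$ with probability $x_\sigma$, for example empty, As or Ge. Let $H=\sum_hK_h$, where each term depends in any way on at most $n$ labels. Suppose that $K_h^-\le K_h\le K_h^+$ for fixed matrices $K_h^\pm$, with $H^-=\sum_hK_h^->0$ and $\sum_hK_h^+\le\rho H^-$. For complex $x_\sigma$ with $\sum_\sigma x_\sigma=1$, define $\eta\ge0$ and $\mu$ by
\[
\cosh2\eta=\sum_\sigma|x_\sigma|,\qquad\mu=1-\Lambda\sinh^2n\eta.
\]
We claim that, whenever $\mu>0$,
\begin{equation}
\re\overline{\tr H^{-1}}>0,\qquad\left|\overline{\tr H^{-1}}\right|\le\frac{\tr(H^-)^{-1}}{\mu}.\label{ternary}
\end{equation}
The case $\eta=0$ is immediate. Otherwise, the vector $\psi=(\sqrt{x_\sigma})$ can be written as $\hat a\cosh\eta+i\hat b\sinh\eta$, with $\hat a$ and $\hat b$ real and orthonormal. The matrix $L=i(\hat b\hat a^T-\hat a\hat b^T)$ is Hermitian and antisymmetric, has norm one, and satisfies $e^{\eta L}\hat a=\psi$. Regard $H$ as an operator on the product of the label spaces and the displacements, diagonal in the labels. The average of $e^TH^{-1}e$ is the element of its inverse in the vector $\psi^{\otimes M}\otimes e$. After the complex rotation $e^{\eta L}$ of every label space, it is the element in the real vector $\hat a^{\otimes M}\otimes e$.

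In the term $K_h$, the rotations of the labels that do not appear cancel. The others give $(P+iR)^TK_h(P+iR)$, where $P+iR=e^{\eta L_h}$ and $L_h$ is the sum of at most $n$ commuting copies of $L$. The matrices $P=\cosh\eta L_h$ and $R=-i\sinh\eta L_h$ are real, with $P^TP-R^TR=1$ and $\|R\|\le\sinh n\eta$. The real part of the rotated term is therefore
\[
P^TK_hP-R^TK_hR\ge K_h^--\sinh^2(n\eta)\,(K_h^+-K_h^-).
\]
Summing over $h$, the rotated operator has real part at least $\mu H^-$. The argument that follows eq.~(\ref{ReB}) gives the first inequality in eq.~(\ref{ternary}), and the Cauchy-Schwarz inequality gives the second.

The region $\mu>0$ is a neighborhood of the whole composition triangle that does not depend on $N$. So any thermodynamic limit of $T_g$ is analytic in all the concentrations together. Suppose that $\langle r\rangle$ is linear in the $x_\sigma$, and that $T_g$ depends only on $\langle r\rangle$ in some open set of floppy compositions. Then its derivative along the lines of constant $\langle r\rangle$ vanishes in that set, and hence everywhere. The failure of the isocoordination rule above $2.4$, discussed in Ref.~\cite{Naumis}, has then two possible readings. Either the rule is already approximate below $2.4$, or the real glass departs from our assumptions, for example through chemical order of long range.

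Finally, we give some numbers for $r_1=4$, for which the threshold is at $p=1/5$. There eq.~(\ref{slope}) reads $d\ln T_g/d\langle r\rangle\le1/\delta r$, with $\delta r=1.6\sqrt\rho/(\rho-1)$ for $\rho\ge4$. For $\rho<4$ the bound is below $0.94$. The empirical law with $\beta=0.72$ has a logarithmic slope of $1.01$ at the threshold, which requires $\rho\gtrsim4.4$. The relative strength of the residual forces has been estimated as $0.03$ \cite{Yan}, which suggests that $\rho$ is of order $30$. Table~\ref{tab} evaluates the bounds in the worst case $\kappa=\rho$. Even for $\rho=30$, $T_g$ is analytic in a disk of radius $0.3$ around $\langle r\rangle=2.4$, and six corrections fix $T_0/T_g$ to $0.01$ in the floppy range. For such a contrast the bounds alone do not force $\beta$ to be nearly constant, and the first example shows that no bound based only on $\rho$ can do so. A sufficient condition is $(\kappa-1)p_1\ll1$. We have not computed $\kappa$ or the $c_j$ for a specific force field.

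\begin{table}
\caption{Bounds for $r_1=4$ and $\kappa=\rho$. The rate $\lambda$ is given for two ranges of $\langle r\rangle$. $J$ corrections in eq.~(\ref{law}) guarantee an error below $0.01$ in $T_0/T_g$ for $\langle r\rangle\le2.4$, if $\bar\beta=0.72$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\rho$&$\delta r$&$\lambda$ ($2$ to $2.4$)&$\lambda$ ($2$ to $4$)&$J$\\
\hline
5&0.89&0.146&0.382&2\\
10&0.56&0.252&0.519&3\\
30&0.30&0.446&0.691&6
\end{tabular}
\end{ruledtabular}
\end{table}

In conclusion, we have obtained the dependence of $T_g$ on the concentration of independent cross-links from the Lindemann criterion and harmonic forces, with no hypothesis on the vibrational spectrum. The modified Gibbs-DiMarzio law is exact when the cross-links do not interact elastically. In general it is the first term of a series that continues through the rigidity transition and converges at an explicit and optimal rate. The rise of $T_g$ obeys a sharp bound set by the stiffness contrast. The Lindemann criterion itself remains an assumption. However, the proofs treat each applied force $e$ separately, so they hold equally if $1/T_g$ is taken proportional to any other averaged harmonic compliance.

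\end{document}
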